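\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{esint}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\, \mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tail}{Tail}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}

\title[A short proof of regularity for nonlocal Bernoulli problems]{A short proof of regularity and nondegeneracy for nonlocal Bernoulli problems with variable kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of Snelson and Teixeira on the nonlocal Bernoulli problem with a measurable kernel: H\"older continuity of one- and two-phase minimizers, and growth of exact order $s$ at the free boundary in the one-phase case. Minimizers satisfy a linear inequality, from which a weak Harnack inequality follows by a single truncation argument. We use neither harmonic replacements nor the H\"older and Harnack estimates for linear equations, and no regularity theorem is quoted.
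\end{abstract}

\maketitle

\section{Introduction}

This article concerns the following variational free boundary problem. Fix $s\in(0,1)$, $0<\lambda\leq\Lambda$, and a measurable kernel with
\begin{equation}\label{e:K}
K(x,y)=K(y,x),\qquad \frac{(1-s)\lambda}{|x-y|^{d+2s}}\leq K(x,y)\leq \frac{(1-s)\Lambda}{|x-y|^{d+2s}}.
\end{equation}
Given a bounded domain $\Omega\subset\R^d$, put $Q=\R^{2d}\setminus(\Omega^c)^2$ and
\[
\E(v,w)=\iint_Q K(x,y)\,(v(x)-v(y))(w(x)-w(y))\dd y\dd x,\qquad \E(v)=\E(v,v).
\]
A \emph{minimizer} is a function $u\in L^2(\R^d)\cap H^s(\Omega)$ with $\E(u)<\infty$ that minimizes
\[
\mathcal J_K(v)=\E(v)+|\{v>0\}\cap\Omega|
\]
among all $v\in L^2(\R^d)\cap H^s(\Omega)$ equal to $u$ outside $\Omega$. It is a \emph{one-phase} minimizer if $u\geq0$ in $\R^d$. In the \emph{two-phase} problem there is no sign condition.

Snelson and Teixeira \cite{ST} established the basic regularity theory of this problem with no hypothesis on $K$ beyond \eqref{e:K}. Our purpose is to prove their theorems by a simpler route.

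\subsection{Main results}

The size of a function near a ball is measured by
\[
\Tail(v;z,r)=r^{2s}\int_{\R^d\setminus B_r(z)}\frac{|v(y)|\dd y}{|y-z|^{d+2s}},\qquad
N(v;z,r)=\Big(\fint_{B_r(z)}v^2\Big)^{1/2}+\Tail(v;z,r/2).
\]
Constants depending only on $d,s,\lambda,\Lambda$ are called \emph{universal}, and $C,c$ always denote positive universal constants. The first theorem covers both the one-phase and the two-phase problem.

\begin{theorem}\label{t:reg}
There is a universal $\alpha\in(0,1)$ such that, for every minimizer $u$ and every ball $B_r(x_0)\subset\Omega$,
\[
\|u\|_{L^\infty(B_{r/2}(x_0))}+r^\alpha[u]_{C^\alpha(B_{r/2}(x_0))}\leq C\,N(u;x_0,r).
\]
\end{theorem}

At one-phase free boundary points the exponent improves to $s$.

\begin{theorem}\label{t:s-reg}
Let $u$ be a one-phase minimizer, $x_0\in\partial\{u>0\}$, and $B_r(x_0)\subset\Omega$. Then, with universal $C$ and $C'$,
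\[
u(x)\leq C|x-x_0|^s\leq C'\Big(\frac{|x-x_0|}{r}\Big)^sN(u;x_0,r),\qquad x\in B_{r/2}(x_0).
\]
\end{theorem}

The matching lower bound is as follows.

\begin{theorem}\label{t:nondeg}
If $u$ is a one-phase minimizer and $B_r(x)\subset\Omega\cap\{u>0\}$, then $u(x)\geq cr^s$.
\end{theorem}

Theorems \ref{t:reg} and \ref{t:s-reg} are \cite[Theorems 1.1 and 1.2]{ST}, without the restriction to small $r$. The factors $r^\alpha$ and $r^{-s}$ are not displayed in \cite{ST}, but scaling forces them if the constants are to be independent of $r$. Indeed, take $x_0=0$ and replace $u$ by the minimizer $t^su(\cdot/t)$ and $r$ by $tr$, with $t\to0$. This multiplies $N$ by $t^s$ and the H\"older seminorm by $t^{s-\alpha}$, and leaves $\sup u(x)/|x|^s$ unchanged.

Theorem \ref{t:nondeg} with $r=\dist(x,\partial\{u>0\})$ is \cite[Theorem 1.3]{ST} in the setting of its proof there, which uses $u\geq0$ and a ball inside $\Omega$. The statement in \cite{ST} does not list $\lambda$ among the parameters of the constant, although $\lambda$ enters its proof through the Harnack inequality. We do not claim independence of $\lambda$.

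\subsection{Proof ideas}

Comparing $u$ with $u+t\phi$, where $\phi\geq 0$, and optimizing in $t$ gives
\begin{equation}\label{e:key}
-\E(\phi)^{1/2}\,|\{\phi>0\}|^{1/2}\leq\E(u,\phi)\leq0 .
\end{equation}
Unlike minimality, inequalities of this type can be added. A Lipschitz cutoff satisfies one, and so does a function that vanishes near the support of $\phi$. Cutoffs, tails and the volume term thus all produce errors of the same form, and each only changes a constant.

In particular, we can subtract a cutoff from a nonnegative function satisfying \eqref{e:key} and test with truncations of the difference. This bounds a weighted integral over all of $\R^d$ by a local infimum (Proposition \ref{p:weak}). The three theorems come from this bound and local boundedness. For Theorem \ref{t:reg}, one quantity combining oscillation and tail decreases by a fixed factor from each scale to the next. Theorems \ref{t:s-reg} and \ref{t:nondeg} use the bound at a single scale.

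By comparison, \cite{ST} uses harmonic replacements, two inductions with separate hypotheses for the tails, Campanato's criterion, and three theorems on linear equations: local boundedness, the H\"older estimate, and the Harnack inequality. Of these ingredients we keep only local boundedness, and we include its proof. As in \cite{ST}, constants may depend on $s$; ours are not uniform as $s\to1$.

\subsection{Related work}

The local problem goes back to Alt and Caffarelli \cite{AC} and, with two phases, to Alt, Caffarelli, and Friedman \cite{ACF}. Caffarelli, Roquejoffre, and Sire \cite{CRS} treated the fractional Laplacian. Ros-Oton and Weidner \cite{RW} proved optimal regularity and nondegeneracy, with constants independent of $u$, for the one-phase problem with translation-invariant kernels. Costa and Marcon \cite{CM} recently treated the fractional $p$-Laplacian. Like \cite{ST}, the last two works rely on harmonic replacements.

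The closest work in method is that of Cozzi \cite{Co,Co2}, which covers general discontinuous potentials. It contains the H\"older estimate with an additional term $r^s$ on the right, and a Harnack inequality that implies the first inequality of Theorem \ref{t:s-reg}. His proof passes through fractional De Giorgi classes, a two-step growth lemma, a Krylov--Safonov covering, and a separate tail estimate. Here \eqref{e:key} and Proposition \ref{p:weak} take the place of those steps.

Several of our devices are borrowed. Inequalities like \eqref{e:key} are familiar in shape optimization \cite{BHP}. Proposition \ref{p:weak} is a variational counterpart of the weak Harnack inequality of Ros-Oton and Serra \cite[Theorem 2.2]{RS} for nondivergence equations. The mixed term in its proof was exploited by Caffarelli, Chan, and Vasseur \cite{CCV} and in \cite{Co}. Liao used it to bound the tail of a supersolution by its infimum; see \cite[Section 1.2]{Li}, and also \cite{KW}. The differential inequality for level sets is classical \cite[Chapter 2]{LU}. Lemma \ref{l:FK} follows the idea of \cite[Lemma 6.1]{DPV}. Treating a negative part as a source term, and deducing H\"older estimates from a weak Harnack inequality, are standard; see \cite{DK}. Lemma \ref{l:small} is a nonlocal version of the nondegeneracy lemmas of \cite{AC,ACF}, and the weighted maximum in Lemma \ref{l:harnack} is used as in \cite[Theorem 11.1]{CS}. Our contribution is the short argument obtained by working with \eqref{e:key} throughout.

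\subsection{Organization of the paper}

Section \ref{s:pre} derives \eqref{e:key} and the two estimates we need. Theorems \ref{t:reg}, \ref{t:s-reg}, and \ref{t:nondeg} are proved in Sections \ref{s:holder}, \ref{s:sharp}, and \ref{s:nondeg}, in that order.

\section{Preliminary results}\label{s:pre}

\subsection{Basic properties of the energy and of minimizers}

We write $v_\pm=\max\{\pm v,0\}$, and all suprema and infima are essential. Let $V$ be the space of measurable functions with $\E(v)<\infty$. By Fubini's theorem its elements are square integrable against $(1+|y|)^{-d-2s}\dd y$. It contains the constants, and is stable under $v\mapsto v_\pm$ and under multiplication by compactly supported Lipschitz functions. If $v,w\in V$ are nonnegative and $vw=0$, then
\begin{equation}\label{e:disjoint}
\E(v,w)=-2\iint_QK(x,y)\,v(x)w(y)\dd y\dd x\leq0 .
\end{equation}
If $0\leq\zeta\leq1$ has Lipschitz constant at most $\ell$, where $\ell\geq1$, then \eqref{e:K} gives
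\begin{equation}\label{e:lip}
\int_{\R^d}K(x,y)(\zeta(x)-\zeta(y))^2\dd y\leq C\ell^2,\qquad x\in\R^d.
\end{equation}
We fix the cutoff $\eta(x)=\min\{1,(2-2|x|)_+\}$, which is $1$ in $B_{1/2}$ and $0$ outside $B_1$.

A \emph{test function} in an open set $U\subset\Omega$ is a nonnegative $\phi\in V$ vanishing outside $U$. For $A\geq0$, we call $v\in V$ an \emph{$A$-supersolution} in $U$ if
\[
\E(v,\phi)\geq-A\,\E(\phi)^{1/2}\,|\{\phi>0\}|^{1/2}\qquad\text{for all test functions $\phi$ in $U$.}
\]
The sum of an $A$-supersolution and an $A'$-supersolution is an $(A+A')$-supersolution. We call $v$ a \emph{subsolution} if $-v$ is a $0$-supersolution.

The change of variables
\[
\tilde v(x)=r^{-s}v(z+rx),\qquad\tilde K(x,y)=r^{d+2s}K(z+rx,z+ry),\qquad\tilde\Omega=(\Omega-z)/r
\]
preserves \eqref{e:K} and multiplies both energies and volumes by $r^{-d}$. It therefore preserves minimizers and $A$-supersolutions, with the same $A$. Also $N(\tilde v;0,1)=r^{-s}N(v;z,r)$. We use it to reduce statements to the unit ball.

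\begin{lemma}\label{l:FK}
If $\phi$ is a test function and $m=|\{\phi>0\}|$, then
\[
\|\phi\|_{L^2}^2\leq Cm^{2s/d}\,\E(\phi),\qquad\|\phi\|_{L^1}\leq Cm^{1/2+s/d}\,\E(\phi)^{1/2}.
\]
\end{lemma}

\begin{proof}
Assume $m>0$ and choose $R$ with $|B_R|=2m$. Then $\phi$ vanishes on at least half of each ball $B_R(x)$, so
\[
\E(\phi)\geq\int\phi(x)^2\int_{\{\phi=0\}}K(x,y)\dd y\dd x\geq cR^{-2s}\|\phi\|_{L^2}^2 .
\]
This is the first inequality. The second follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{l:errors}
\textup{(a)} The function $-\eta$ is a $C$-supersolution in $\Omega$.

\textup{(b)} If $w\in V$ is nonnegative and vanishes in $B_r(z)\subset\Omega$, then $w$ is an $A$-supersolution in $B_{r/2}(z)$ with $A=Cr^{-s}\Tail(w;z,r)$.
\end{lemma}

\begin{proof}
The integrand of $\E(\eta,\phi)$ vanishes unless $x$ or $y$ lies in $\{\phi>0\}$, so (a) follows from Cauchy--Schwarz and \eqref{e:lip}. In (b), \eqref{e:disjoint} gives $\E(w,\phi)\geq-Cr^{-2s}\Tail(w;z,r)\|\phi\|_{L^1}$. Now apply Lemma \ref{l:FK}, noting that $m^{s/d}\leq Cr^s$.
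\end{proof}

\begin{lemma}\label{l:min}
Let $u$ be a minimizer.

\textup{(a)} It is a $1$-supersolution in $\Omega$, and a $0$-supersolution in any ball contained in $\Omega\cap\{u>0\}$.

\textup{(b)} Both $u$ and $u_-$ are subsolutions in $\Omega$.
\end{lemma}

\begin{proof}
Let $\phi$ be a test function and $t>0$. Comparison with $u+t\phi$ gives
\[
0\leq2t\,\E(u,\phi)+t^2\E(\phi)+|\{\phi>0\}\cap\{u\leq0\}|.
\]
Dividing by $2t$ and optimizing in $t$ proves (a).

The competitor $u-t\phi$ does not enlarge the positivity set, so $\E(u)\leq\E(u-t\phi)$. Next let $w=(u_--t\phi)_+\leq u_-$. The competitor $u_+-w$ has the same positivity set as $u$, so $\E(u_+-u_-)\leq\E(u_+-w)$. Expanding and using \eqref{e:disjoint}, we find
\[
\E(u_-)\leq\E(w)+2\E(u_+,u_--w)\leq\E(w)\leq\E(u_--t\phi).
\]
Letting $t\to0$ gives $\E(u,\phi)\leq0$ and $\E(u_-,\phi)\leq0$.
\end{proof}

\subsection{Estimates for super- and subsolutions}

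The following weak Harnack inequality is the main step of the paper.

\begin{proposition}\label{p:weak}
If $v\geq0$ in $\R^d$ and $v$ is an $A$-supersolution in $B_r(z)\subset\Omega$, then
\[
r^{2s}\int_{\R^d}\frac{v(y)\dd y}{(r+|y-z|)^{d+2s}}\leq C\Big(\inf_{B_{r/2}(z)}v+Ar^s\Big).
\]
\end{proposition}

\begin{proof}
Take $B_r(z)=B_1$. After dividing $v$ by any number larger than $\inf_{B_{1/2}}v+A$, we may assume $\inf_{B_{1/2}}v<1$ and $A\leq1$, and must bound the integral by $C$.

Let $w=2\eta-v$. For $0\leq k\leq1$, the function $\phi_k=(w-k)_+$ is a test function in $B_1$, because $v\geq0$. Put $m(k)=|\{w>k\}|$ and $f(k)=\int\phi_k$. Since $-w$ is a $C$-supersolution in $B_1$ by Lemma \ref{l:errors}(a), identity \eqref{e:disjoint} gives
\begin{equation}\label{e:levels}
\E(\phi_k)+2\iint K(x,y)\,\phi_k(x)\,(w(y)-k)_-\dd y\dd x=\E(w,\phi_k)\leq C\,\E(\phi_k)^{1/2}m(k)^{1/2}.
\end{equation}
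Both terms on the left are nonnegative, so each is at most $Cm(k)$.

The bound on the first term and Lemma \ref{l:FK} give $f\leq Cm^{1+s/d}$. The function $f$ is Lipschitz with $f'=-m$ a.e., and it is positive on $[0,1]$ because $\inf_{B_{1/2}}v<1$. Hence $(f^{s/(d+s)})'\leq-c$ a.e.\ in $(0,1)$, and integration yields $f(0)\geq c$.

Now use the bound on the second term of \eqref{e:levels}, with $k=0$. As $w_-\geq(v-2)_+$ and $K(x,y)\geq c(1+|y|)^{-d-2s}$ for $x\in B_1$, we obtain
\[
f(0)\int_{\R^d}\frac{(v(y)-2)_+}{(1+|y|)^{d+2s}}\dd y\leq Cm(0)\leq C|B_1|.
\]
Since $f(0)\geq c$ and $v\leq(v-2)_++2$, the proof is complete.
\end{proof}

We also need local boundedness of subsolutions \cite[Theorem 1.1]{DKP}. For completeness we give the standard De Giorgi argument.

\begin{proposition}\label{p:sup}
If $v$ is a subsolution in $B_r(z)\subset\Omega$, then $\sup_{B_{r/2}(z)}v\leq CN(v_+;z,r)$.
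\end{proposition}

\begin{proof}
By scaling and homogeneity, it suffices to take $B_r(z)=B_1$ and find a universal $\delta\in(0,1)$ such that $N(v_+;0,1)\leq\delta$ implies $v\leq1$ in $B_{1/2}$. For $j\geq0$ set
\[
k_j=1-2^{-j},\qquad r_j=\tfrac12(1+2^{-j}),\qquad Y_j=\int_{B_{r_j}}(v-k_j)_+^2 .
\]
Let $w=(v-k_{j+1})_+$. Take $0\leq\zeta\leq1$ equal to $1$ in $B_{r_{j+1}}$ and to $0$ outside $B_{(r_j+r_{j+1})/2}$, with Lipschitz constant $2^{j+3}$. By \eqref{e:disjoint}, $\E(w,\zeta^2w)\leq\E(v,\zeta^2w)\leq0$. Therefore
\[
\E(\zeta w)=\E(w,\zeta^2w)+\iint K(x,y)\,w(x)w(y)(\zeta(x)-\zeta(y))^2\dd y\dd x\leq C^{j+1}\int_{B_{r_j}}(w^2+w).
\]
Here, for $x,y\in B_{r_j}$ we used $2w(x)w(y)\leq w(x)^2+w(y)^2$ and \eqref{e:lip}. For $\zeta(x)>0$ and $y\notin B_{r_j}$ we used $|x-y|\geq c2^{-j}|y|$ and $\Tail(w;0,1/2)\leq1$.

On $\{w>0\}$, each of $1$, $w$, $w^2$ is at most $4^{j+1}(v-k_j)_+^2$. Lemma \ref{l:FK} applied to $\zeta w$ thus gives $Y_{j+1}\leq C_0^{j+1}Y_j^{1+2s/d}$ with a universal $C_0>1$. Since $Y_0\leq|B_1|\delta^2$, for small $\delta$ induction yields $Y_j\leq C_0^{-jd/(2s)}Y_0\to0$. Hence $v\leq1$ in $B_{1/2}$.
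\end{proof}

\section{H\"older regularity in the two-phase problem}\label{s:holder}

We first turn Proposition \ref{p:weak} into decay of the oscillation.

\begin{lemma}\label{l:osc}
There is a universal $\alpha\in(0,1)$ with the following property. If $v$ is bounded in $B_R(z)\subset\Omega$, and $v$ and $-v$ are $A$-supersolutions there, then
\[
\osc_{B_\rho(z)}v\leq C\Big(\frac\rho R\Big)^\alpha\Big(\sup_{B_R(z)}|v|+\Tail(v;z,R)+AR^s\Big),\qquad0<\rho\leq R.
\]
\end{lemma}

\begin{proof}
Take $z=0$. For $r\leq R$ let $a_r=\inf_{B_r}v$ and $b_r=\sup_{B_r}v$. The function $e_r=(a_r-v)_++(v-b_r)_+$ vanishes in $B_r$. Put
\[
\omega(r)=b_r-a_r,\qquad\delta(r)=\omega(r)-\omega(r/4)\geq0,\qquad\tau(r)=\Tail(e_r;0,r).
\]
By Lemma \ref{l:errors}(b), the function $(v-a_r)_+=(v-a_r)+(a_r-v)_+$ is an $(A+Cr^{-s}\tau(r))$-supersolution in $B_{r/2}$, and so is $(b_r-v)_+$. The sum of these two functions is at least $\omega(r)$ everywhere, and their infima over $B_{r/4}$ add up to $\delta(r)$. Applying Proposition \ref{p:weak} to both and adding, we get
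\begin{equation}\label{e:omega}
\omega(r)\leq C\big(\delta(r)+\tau(r)+Ar^s\big).
\end{equation}
Moreover $e_{r/4}\leq e_r+\delta(r)$. With the universal constant $L=\Tail(1;0,1)$, this gives
\begin{equation}\label{e:tau}
\tau(r/4)\leq4^{-2s}\tau(r)+L\,\delta(r).
\end{equation}
Let $\Phi(r)=(L+1)\omega(r)+\tau(r)+Ar^s$. By \eqref{e:tau} and then \eqref{e:omega},
\[
\Phi(r)-\Phi(r/4)\geq(1-4^{-s})\big(\delta(r)+\tau(r)+Ar^s\big)\geq c\,\Phi(r).
\]
Thus $\omega(4^{-j}R)\leq\Phi(4^{-j}R)\leq4^{-j\alpha}\Phi(R)$ for all $j\geq0$, with a universal $\alpha\in(0,1)$. The lemma follows, since $\omega$ is monotone and $e_R\leq|v|+\sup_{B_R}|v|$.
\end{proof}

Let $u$ be a minimizer. Lemma \ref{l:min}(b) and Proposition \ref{p:sup} give
\begin{equation}\label{e:bounded}
\sup_{B_{r/2}(z)}|u|\leq CN(u;z,r)\qquad\text{whenever }B_r(z)\subset\Omega.
\end{equation}
Lemma \ref{l:osc} therefore applies with $A=1$, and \emph{$u$ is locally $\alpha$-H\"older continuous in $\Omega$}. From now on we use the continuous representative.

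This already gives Theorem \ref{t:reg} with $N+r^s$ in place of $N$. To remove the term $r^s$, we show that the positive phase is absent when $N$ is much smaller than $r^s$.

\begin{lemma}\label{l:small}
There is a universal $\eps\in(0,1)$ such that, if $u$ is a minimizer, $B_r(z)\subset\Omega$, and $N(u_+;z,r)\leq\eps r^s$, then $u(z)\leq0$.
\end{lemma}

\begin{proof}
It suffices to show that the hypothesis passes from $r$ to $r/2$, for then the averages of $u_+^2$ over $B_{2^{-j}r}(z)$ tend to zero. Take $B_r(z)=B_1$ and let $M=\sup_{B_{1/2}}u_+$. The competitor $u-M\eta$ lies below $u$ and is nonpositive in $B_{1/2}$. Minimality, \eqref{e:lip}, and Lemma \ref{l:min}(a) give
\begin{equation}\label{e:measure}
|\{u>0\}\cap B_{1/2}|\leq M^2\E(\eta)-2M\E(u,\eta)\leq C(M^2+M).
\end{equation}
So far we have not used the hypothesis. With it, Proposition \ref{p:sup} gives $M\leq C\eps$, and so $\|u_+\|_{L^2(B_{1/2})}\leq C\eps^{3/2}$ by \eqref{e:measure}. Splitting the tail at radius $1/2$, we conclude that for small $\eps$,
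\[
N(u_+;0,\tfrac12)\leq C\|u_+\|_{L^2(B_{1/2})}+2^{-2s}\Tail(u_+;0,\tfrac12)\leq C\eps^{3/2}+2^{-2s}\eps\leq2^{-s}\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:reg}]
Take $B_r(x_0)=B_1$ and write $N=N(u;0,1)$. Splitting the tail into its parts inside and outside $B_1$, we find a universal $C_1$ with
\begin{equation}\label{e:center}
N(u;z,1/4)\leq C_1N,\qquad z\in B_{3/4}.
\end{equation}
By \eqref{e:bounded}, $|u|\leq CN$ in $B_{3/4}$.

Fix $z\in B_{1/2}$. We claim that $u$ is a $CN$-supersolution in $B_{1/8}(z)$. If $C_1N>4^{-s}\eps$, this follows from Lemma \ref{l:min}(a). Otherwise, \eqref{e:center} and Lemma \ref{l:small} show that $u_+$ vanishes in $B_{3/4}\supset B_{1/4}(z)$. Then $u_+$ is a $CN$-supersolution in $B_{1/8}(z)$ by Lemma \ref{l:errors}(b), while $-u_-$ is a $0$-supersolution by Lemma \ref{l:min}(b). Adding the two proves the claim.

Since $u$ is also a subsolution, Lemma \ref{l:osc} applies with $R=1/8$ and $A=CN$. It gives $|u(x)-u(z)|\leq CN|x-z|^\alpha$ for $|x-z|<1/8$. For the remaining $x\in B_{1/2}$, the same inequality follows from $|u|\leq CN$.
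\end{proof}

\section{Sharp exponent at free boundary points}\label{s:sharp}

For one-phase minimizers, Propositions \ref{p:weak} and \ref{p:sup} combine into a Harnack inequality.

\begin{lemma}\label{l:harnack}
If a one-phase minimizer $u$ is an $A$-supersolution in $B_r(z)\subset\Omega$, then
\[
\sup_{B_{r/2}(z)}u\leq C\big(u(z)+Ar^s\big).
\]
\end{lemma}

\begin{proof}
Take $B_r(z)=B_1$ and put $I=\int_{\R^d}u(y)(1+|y|)^{-d-2s}\dd y$. Proposition \ref{p:weak} gives $I\leq C(u(0)+A)$, so it suffices to bound the maximum of $(\frac34-|x|)^du(x)$ over $\overline{B_{3/4}}$ by $CI$.

We may assume that this maximum is positive. Let it be attained at $x$, and set $\rho=\frac12(\frac34-|x|)$. In $B_\rho(x)$ we have $u\leq2^du(x)$, so $\fint_{B_\rho(x)}u^2\leq Cu(x)\rho^{-d}I$. For $|y-x|\geq\rho/2$ we have $1+|y|\leq5|y-x|/\rho$, so $\Tail(u;x,\rho/2)\leq C\rho^{-d}I$. Proposition \ref{p:sup} in $B_\rho(x)$ now yields
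\[
u(x)\leq C\big(u(x)\rho^{-d}I\big)^{1/2}+C\rho^{-d}I .
\]
By Young's inequality, $(2\rho)^du(x)\leq CI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:s-reg}]
By continuity $u(x_0)=0$. For $x\neq x_0$, Lemma \ref{l:harnack} in $B_{2|x-x_0|}(x_0)$, with $A=1$, gives $u(x)\leq C|x-x_0|^s$.

For the second inequality, take $B_r(x_0)=B_1$ and pick $z\in B_{1/2}$ with $u(z)>0$. Lemma \ref{l:small} and \eqref{e:center} give $C_1N(u;0,1)\geq4^{-s}\eps$. In the original variables, this says $r^s\leq CN(u;x_0,r)$.
\end{proof}

\section{Nondegeneracy}\label{s:nondeg}

The lower bound comes from the same Harnack inequality, now with no error term.

\begin{proof}[Proof of Theorem \ref{t:nondeg}]
Take $B_r(x)=B_1$ and let $M=\sup_{B_{1/2}}u$. Since $u>0$ in $B_{1/2}$, inequality \eqref{e:measure} reads $|B_{1/2}|\leq C(M^2+M)$, so $M\geq c$. By Lemma \ref{l:min}(a), we may apply Lemma \ref{l:harnack} with $A=0$, which gives $M\leq Cu(0)$. Hence $u(0)\geq c$.
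\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} H. W. Alt and L. A. Caffarelli, \emph{Existence and regularity for a minimum problem with free boundary}, J. Reine Angew. Math. 325 (1981), 105--144.

\bibitem{ACF} H. W. Alt, L. A. Caffarelli, and A. Friedman, \emph{Variational problems with two phases and their free boundaries}, Trans. Amer. Math. Soc. 282 (1984), 431--461.

\bibitem{BHP} T. Brian\c con, M. Hayouni, and M. Pierre, \emph{Lipschitz continuity of state functions in some optimal shaping}, Calc. Var. Partial Differential Equations 23 (2005), 13--32.

\bibitem{CCV} L. Caffarelli, C. H. Chan, and A. Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. 24 (2011), 849--869.

\bibitem{CRS} L. Caffarelli, J.-M. Roquejoffre, and Y. Sire, \emph{Variational problems with free boundaries for the fractional Laplacian}, J. Eur. Math. Soc. 12 (2010), 1151--1179.

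\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009), 597--638.

\bibitem{CM} R. Costa and D. Marcon, \emph{Bernoulli problem for the fractional $p$-Laplacian}, arXiv:2607.16444.

\bibitem{Co} M. Cozzi, \emph{Regularity results and Harnack inequalities for minimizers and solutions of nonlocal problems: a unified approach via fractional De Giorgi classes}, J. Funct. Anal. 272 (2017), 4762--4837.

\bibitem{Co2} M. Cozzi, \emph{Fractional De Giorgi classes and applications to nonlocal regularity theory}, arXiv:1802.01560.

\bibitem{DKP} A. Di Castro, T. Kuusi, and G. Palatucci, \emph{Local behavior of fractional $p$-minimizers}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 33 (2016), 1279--1299.

\bibitem{DPV} E. Di Nezza, G. Palatucci, and E. Valdinoci, \emph{Hitchhiker's guide to the fractional Sobolev spaces}, Bull. Sci. Math. 136 (2012), 521--573.

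\bibitem{DK} B. Dyda and M. Kassmann, \emph{Regularity estimates for elliptic nonlocal operators}, Anal. PDE 13 (2020), 317--370.

\bibitem{KW} M. Kassmann and M. Weidner, \emph{The parabolic Harnack inequality for nonlocal equations}, arXiv:2303.05975.

\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, \emph{Linear and quasilinear elliptic equations}, Academic Press, New York, 1968.

\bibitem{Li} N. Liao, \emph{Nonlocal intrinsic Harnack estimates}, arXiv:2609.17400.

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{Boundary regularity for fully nonlinear integro-differential equations}, Duke Math. J. 165 (2016), 2079--2154.

\bibitem{RW} X. Ros-Oton and M. Weidner, \emph{Optimal regularity for nonlocal elliptic equations and free boundary problems}, arXiv:2403.07793.

\bibitem{ST} S. Snelson and E. V. Teixeira, \emph{Regularity and nondegeneracy for nonlocal Bernoulli problems with variable kernels}, arXiv:2403.11937.

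\end{thebibliography}

\end{document}
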